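\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks]{hyperref}

{\theoremstyle{definition}\newtheorem{definition}{Definition}
\newtheorem{example}[definition]{Example}
\newtheorem{remark}[definition]{Remark}
\newtheorem{question}[definition]{Question}}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{letterthm}{Theorem}
\renewcommand{\theletterthm}{\Alph{letterthm}}
\newtheorem{lettercor}[letterthm]{Corollary}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\si}{\sigma}
\newcommand{\om}{\omega}
\newcommand{\vphi}{\varphi}
\newcommand{\ot}{\otimes}
\newcommand{\ovt}{\mathbin{\overline{\otimes}}}
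\newcommand{\actson}{\curvearrowright}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\id}{\mathord{\text{\rm id}}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Inn}{\operatorname{Inn}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\SL}{\operatorname{SL}}

\begin{document}

\begin{center}
{\LARGE\bf Strict outerness and fullness for actions\vspace{0.5ex}\\ of locally compact groups on arbitrary factors}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}\noindent
We prove that an action of a locally compact group on a factor of any type is strictly outer if and only if its restriction to the subgroup of approximately inner elements is strictly outer. In particular, the action is strictly outer when no nontrivial element is approximately inner. This answers a question of Marrakchi and Vaes, which had been settled for full factors and for semifinite factors. We also show that a flow on an arbitrary factor is strictly outer exactly when it is outer and its crossed product is a factor. Finally, we give counterexamples to the two questions of Marrakchi and Vaes on the fullness of crossed products.
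\end{abstract}

\section{Introduction and main results}

A strongly continuous action $G \actson^\al M$ of a locally compact group on a factor is \emph{strictly outer} \cite{Vae05} if $M' \cap M \rtimes G = \C 1$. For discrete $G$, a computation with Fourier coefficients shows that this happens precisely when $\al$ is \emph{outer}, i.e.\ when $\al_g \notin \Inn M$ for all $g \neq e$. For nondiscrete groups, outerness is necessary but not sufficient, see \cite[Example 8]{MV23}, and strict outerness can be hard to establish. The classical instance is the relative commutant theorem of Connes and Takesaki \cite{CT77}, by which a trace scaling flow on a II$_\infty$ factor is strictly outer.

Marrakchi and Vaes proved in \cite[Theorem A]{MV23} that outerness does suffice when $M$ is a \emph{full} factor with separable predual, i.e.\ when $\Inn M$ is closed in $\Aut M$. For a general factor, they asked in \cite[Question 9]{MV23} whether $\al$ is strictly outer as soon as the homomorphism $G \to \Aut M / \overline{\Inn M}$ is faithful.

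The best result on this question is due to Morando. He showed in \cite[Theorem A]{Mor24} that $M' \cap M \rtimes G \subset M \rtimes G_w$, where $G_w$ consists of those $g \in G$ for which the bimodule defined by $\al_g$ weakly contains the trivial bimodule. Combining this with the Connes--Takesaki theorem, he obtained a positive answer for semifinite $M$. The type III case remained open. There, $G_w$ can be much larger than the group of approximately inner elements. For instance, $G_w = G$ whenever $M$ is amenable.

Our first main result gives a positive answer for factors of all types. It also covers actions that do have approximately inner elements, and in that form it is new for II$_\infty$ factors as well.

\begin{letterthm}\label{thm.main}
Let $G \actson^\al M$ be a strongly continuous action of a locally compact group $G$ on a $\si$-finite factor $M$. Define the closed normal subgroup $G_0 = \{g \in G \mid \al_g \in \overline{\Inn M}\}$.
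\begin{enumerate}
\item The action $\al$ is strictly outer if and only if its restriction to $G_0$ is strictly outer. In particular, if $G \to \Aut M / \overline{\Inn M}$ is faithful, then $\al$ is strictly outer.
\item If $G$ is abelian, then $M' \cap M \rtimes G \subset M \rtimes G_0$.
\end{enumerate}
\end{letterthm}

Point 1 contains the strict outerness theorem of \cite{MV23} and the Connes--Takesaki theorem for factors, and its proof uses neither. It shows that every outer action with $G_0$ discrete is strictly outer. Since approximately inner automorphisms act trivially on the flow of weights, it also shows that every action with a faithful Connes--Takesaki module is strictly outer; for compact groups, compare \cite{Izu03}. The inclusion in point 2 fails for nonabelian groups, see Example \ref{ex.not-contained}. So point 1 cannot be proven by replacing $G_w$ with $G_0$ in Morando's theorem.

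Houdayer and Marrakchi recently discovered a \emph{resonance} property for trace preserving actions of abelian groups on semifinite factors, and deduced that such a flow is strictly outer if it is outer and has full Connes spectrum, see \cite[Theorem D and Corollary E]{HM26}. On the way to Theorem \ref{thm.main}, we prove a resonance property that needs no trace and that also controls the modular flow. Their deduction then applies to all flows.

\begin{lettercor}\label{cor.flows}
A strongly continuous action $\R \actson^\al M$ on a $\si$-finite factor is strictly outer if and only if $\al$ is outer and $M \rtimes \R$ is a factor.
\end{lettercor}

The second half of \cite[Theorem A]{MV23}, which extends a theorem of Jones \cite{Jon82}, implies that $M \rtimes G$ is full if $M$ is full and $G \to \Out M$ is faithful with closed image. Two questions on this statement were left open. In \cite[Question 11]{MV23}, it is asked whether it extends to arbitrary factors, with $\Aut M / \overline{\Inn M}$ in the role of $\Out M$, provided that $M$ has no nontrivial asymptotically $G$-invariant centralizing sequences. In \cite[Question 15]{MV23}, it is asked whether closedness of the image is necessary when $G$ is amenable, as it is for discrete amenable groups by \cite{Mar20a}. Our second main result answers both questions in the negative.

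\begin{letterthm}\label{thm.fullness}
\begin{enumerate}
\item There is an action of a countable group $G$ on a II$_1$ factor $M$ with separable predual with the following properties. The homomorphism $G \to \Aut M / \overline{\Inn M}$ is faithful and has discrete, hence closed, image. Every centralizing sequence $a_n \in M$ with $\|\al_g(a_n) - a_n\|_2 \to 0$ for all $g \in G$ is trivial. Yet $M \rtimes G$ is not full.
\item There is an outer action of $\R$ on a full II$_1$ factor $M$ with separable predual such that $M \rtimes \R$ is a full factor, while the image of $\R$ in $\Out M$ is not closed.
\end{enumerate}
\end{letterthm}

We prove Theorem \ref{thm.main} by studying the modular flow $\si$ on $N = M' \cap M \rtimes G$. There are three steps. The fixed point algebra $N^\si$ is always supported on $G_0$. If $N^\si = \C 1$, then $N$ is supported on an abelian subgroup of $G$. For abelian groups, $\si$ acts trivially on $N$. The second step is the one that allows us to treat arbitrary groups. It confronts the ergodicity of $\si$ with the two ways in which elements of $N$ can be moved past each other.

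\section{Proof of Theorem \ref{thm.main}}

We write $L^2(M)$ for the standard bimodule of $M$, with conjugation $J$ and right action $\xi a = J a^* J \xi$. The canonical implementation of $\theta \in \Aut M$ is written $\xi \mapsto \theta(\xi)$. We say that $\theta$ is \emph{approximately inner on average} if there are a net of families $(v_{n,j})_j$ in $M$ and numbers $c_n \to 1$ such that
\begin{equation}\label{eq.average}
\sum_j v_{n,j}^* v_{n,j} \leq c_n \; , \quad \sum_j v_{n,j} v_{n,j}^* \leq c_n \; , \quad \sum_j \langle \theta(\xi) v_{n,j} , v_{n,j} \xi \rangle \to \|\xi\|^2 \;\;\text{for all $\xi \in L^2(M)$.}
\end{equation}
The first lemma is a variant of Connes' criteria for approximate innerness, see \cite[Theorem 3.1]{Con76}, \cite[Theorem III.1]{Con85} and also \cite[Section 7]{Mar20b}. We include a proof that is independent of the type of $M$.

\begin{lemma}\label{lem.average}
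If an automorphism $\theta$ of a $\si$-finite factor $M$ is approximately inner on average, then $\theta \in \overline{\Inn M}$.
\end{lemma}

\begin{proof}
Fix a faithful normal state $\psi$ on $M$, with positive vector $\xi_\psi$. For $\xi \in L^2(M)$, write $\widetilde{\xi} = \xi \oplus \theta(\xi) \in L^2(M_2(M))$.

\textbf{Step A.} There is a bounded net $x_n \in M$ with $\psi(x_n^* x_n) \geq 1/4$ and $\|x_n \xi - \theta(\xi) x_n\| \to 0$ for all $\xi \in L^2(M)$.

Fix $\eps > 0$ and a finite subset $F$ of the positive cone. Put $D(x) = \sum_{\xi \in F} \|x \xi - \theta(\xi) x\|^2$. It follows from \eqref{eq.average} that $\sum_j D(v_{n,j}) \to 0$ and $\sum_j \psi(v_{n,j}^* v_{n,j}) \to 1$. So we find $v_1,\ldots,v_m \in M$ with
$$\sum_j v_j^* v_j \leq 2 \; , \quad \sum_j v_j v_j^* \leq 2 \; , \quad \sum_j \psi(v_j^* v_j) \geq 3/4 \; , \quad \sum_j D(v_j) \leq \eps \; .$$
Let $X = \sum_j z_j v_j$, where $z$ is uniformly distributed in $\T^m$. Then $\mathbb{E}\, D(X) \leq \eps$, $\mathbb{E}\, \psi(X^* X) \geq 3/4$ and
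$$\mathbb{E}\, (X^* X)^2 = \Bigl(\sum_j v_j^* v_j\Bigr)^2 + \sum_{i \neq j} v_i^* v_j v_j^* v_i \leq 8 \; .$$
Write $X = w|X|$ and define $Y = w \min(|X|,3)$. Since $Y^* Y \geq X^* X - (X^* X)^2/36$, we have $\mathbb{E}\, \psi(Y^* Y) \geq 1/2$.

The odd $1$-Lipschitz function $s \mapsto \max(-3,\min(s,3))$ sends $S_X = \bigl(\begin{smallmatrix} 0 & X^* \\ X & 0 \end{smallmatrix}\bigr)$ to $S_Y$. Left and right multiplication by $S_X$ are commuting self-adjoint operators, so that $\|S_Y \widetilde{\xi} - \widetilde{\xi} S_Y\| \leq \|S_X \widetilde{\xi} - \widetilde{\xi} S_X\|$. For $\xi = J\xi$, the square of the right hand side is $2\|X\xi - \theta(\xi)X\|^2$. Hence $D(Y) \leq D(X)$. Thus, for some $z$, we have $\psi(Y^* Y) - D(Y)/(4\eps) \geq 1/4$. This $Y$ satisfies $\|Y\| \leq 3$, $\psi(Y^* Y) \geq 1/4$ and $D(Y) \leq 36 \eps$, which proves step A.

\textbf{Step B.} We replace the $x_n$ by unitaries.

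The net $x_n x_n^*$ asymptotically commutes with all vectors in $L^2(M)$. As $M$ is a factor, we may pass to a subnet and assume that $x_n x_n^* \to c 1$ weakly. Then $c = \lim_n \|\theta(\xi_\psi) x_n\|^2 = \lim_n \|x_n \xi_\psi\|^2 \geq 1/4$. For all $a,b \in M$, we get that
\begin{equation}\label{eq.independent}
\lim_n \|(b x_n - x_n a) \xi_\psi\| = \lim_n \|(b - \theta(a)) \theta(\xi_\psi) x_n\| = c^{1/2} \, \|(b - \theta(a)) \theta(\xi_\psi)\| \; .
\end{equation}
Choose a cofinal ultrafilter $\om$ on the index set and put $\widetilde{\psi} = \frac{1}{2}(\psi \oplus \psi \circ \theta^{-1})$. The bounded nets $y_n \in M_2(M)$ with $\lim_\om \|y_n \widetilde{\xi} - \widetilde{\xi} y_n\| = 0$ for all $\xi \in L^2(M)$ define a von Neumann subalgebra $P$ of the Ocneanu ultrapower $M_2(M)^\om$. Indeed, $P$ is the relative commutant of $\{a \oplus \theta(a) \mid a \in M\}$ in the centralizer of $\widetilde{\psi}^\om$, see \cite[Section 4]{AH14}. So, $\tau = \widetilde{\psi}^\om|_P$ is a faithful normal trace, and $e_{11},e_{22} \in P$.

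Let $z$ be a central element of $P$. It commutes with $e_{11}$ and is thus represented by a net $a_n \oplus b_n$. By \eqref{eq.independent}, we can choose indices $m(n) \geq n$ such that
$$\|(b_n - \theta(a_n)) \theta(\xi_\psi)\| \leq 3 \, \|(b_n x_{m(n)} - x_{m(n)} a_n) \xi_\psi\| \; .$$
The net $x_{m(n)} e_{21}$ defines an element of $P$, so that the right hand side tends to $0$ along $\om$. Therefore, $\tau(z e_{11}) = \tau(z e_{22})$. As $z$ was arbitrary, $e_{11}$ and $e_{22}$ are equivalent in $P$. The equivalence is implemented by a unitary of $M^\om$, which we lift to unitaries $u_n \in M$. Then $\lim_\om \|u_n \xi u_n^* - \theta(\xi)\| = 0$ for all $\xi \in L^2(M)$, so that $\Ad u_n \to \theta$ along $\om$.
\end{proof}

The next lemma is well known. We denote by $\lambda$ and $\rho$ the left and right regular representations of $G$.

\begin{lemma}\label{lem.weight}
For every strongly continuous action $G \actson^\al M$ on a $\si$-finite factor, the action $\al \ot \Ad \rho$ on $M \ovt B(L^2(G))$ preserves a normal semifinite faithful weight.
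\end{lemma}

\begin{proof}
Take a faithful normal state $\psi$ on $M$. The functions $c_t(k) = [D(\psi \circ \al_k) : D\psi]_t$ define a cocycle $c_t \in M \ovt L^\infty(G)$ for the modular group of $\psi \ot \Tr$. Let $\vphi$ be the weight with $[D\vphi : D(\psi \ot \Tr)]_t = c_t$, and write $\gamma_g = \al_g \ot \Ad \rho_g$. Then $[D(\vphi \circ \gamma_g) : D((\psi \circ \al_g) \ot \Tr)]_t = \gamma_g^{-1}(c_t)$ is the function $k \mapsto [D(\psi \circ \al_k) : D(\psi \circ \al_g)]_t$. By the chain rule, $\vphi \circ \gamma_g = \vphi$.
\end{proof}

In Lemmas \ref{lem.fixed}, \ref{lem.commute} and \ref{lem.resonance}, we let $G \actson^\al M$ be a strongly continuous action on a factor, not necessarily $\si$-finite, that \emph{preserves a normal semifinite faithful weight $\vphi$}. We denote by $\Lambda_\vphi : \fn_\vphi \to L^2(M)$ the GNS map and by $M_\vphi$ the centralizer. Recall that the graph of a GNS map is closed for the product of the weak topologies, and that $\Lambda_\vphi(av) = \Lambda_\vphi(a) v$ for $v \in M_\vphi$.

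We realize $Q = M \rtimes G$ inside $M \ovt B(L^2(G))$. It is generated by the operators $\pi(a) : k \mapsto \al_k^{-1}(a)$ and $u_g = 1 \ot \lambda_g$, and it commutes with the unitaries $\zeta \ot \eta \mapsto \al_k(\zeta) \ot \rho_k \eta$. We write $|A|$ for the left Haar measure of $A \subset G$ and $1_A$ for the corresponding projection in $1 \ot L^\infty(G)$. A vector $\eta$ in a Hilbert space $\cK$ is also viewed as an operator $\C \to \cK$, with adjoint $\eta^*$.

The relative commutant $N = \pi(M)' \cap Q$ is globally invariant under the following three structures on $Q$.
\begin{itemize}
\item The action $\be_g = \Ad u_g$. We write $\be_f(x) = \int f(k) \be_k(x) \, dk$, and define $\al_f$ in the same way.
\item The dual coaction $\delta : Q \to Q \ovt L(G)$, given by $\delta(\pi(a) u_g) = \pi(a) u_g \ot \lambda_g$.
\item The flow $\si_t = \si_t^\vphi \ot \id$. It satisfies $\si_t(\pi(a) u_g) = \pi(\si_t^\vphi(a)) u_g$, and thus commutes with $\be$ and $\delta$.
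\end{itemize}
For $\om$ in the Fourier algebra $A(G) = L(G)_*$, put $m_\om = (\id \ot \om) \circ \delta$. The \emph{support} of $x \in Q$ is the closed set of those $g \in G$ such that $m_\om(x) \neq 0$ whenever $\om(g) \neq 0$. We use the following standard facts, see \cite[Section 3]{BB18}.
\begin{enumerate}[label=(S\arabic*)]
\item Only $0$ has empty support. We have $\supp m_\om(x) \subset \supp x \cap \supp \om$, $\supp x^* = (\supp x)^{-1}$ and $\supp (u_g x u_h) = g (\supp x) h$. The elements supported in a given closed set form a weak$^*$ closed subspace.
\item If $\supp x$ is compact and $\om$ equals a constant $c$ on a neighborhood of $\supp x$, then $m_\om(x) = c x$.
\item Let $V \subset G$ be open and nonempty. Then $1_{gV} \, x \, 1_V \neq 0$ for all $g \in \supp x$. Also, $x 1_V = 1_L \, x \, 1_V$, where $L$ is the closure of $(\supp x) V$.
\item If $H < G$ is a closed subgroup and $\supp x \subset H$, then $x \in M \rtimes H$.
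\end{enumerate}

In the following lemma, the argument with central supports is taken from the proof of \cite[Theorem A]{MV23}. Averaging over small neighborhoods in $G$ is also the main device of \cite{Mor24}. Working in the centralizer is what gives us the two-sided bound in \eqref{eq.average}.

\begin{lemma}\label{lem.fixed}
If $x \in N^\si$ and $g \in \supp x$, then $\theta = \al_g^{-1}$ is approximately inner on average.
\end{lemma}

\begin{proof}
Put $\cP = \pi(M)' \cap (M_\vphi \ovt B(L^2(G)))$. Then $x \in \cP$ and $1 \ot L^\infty(G) \subset \cP$. A central element of $\cP$ belongs to $M \ovt L^\infty(G)$ and commutes with $\pi(M) \vee (1 \ot L^\infty(G)) = M \ovt L^\infty(G)$. Since $M$ is a factor, the center of $\cP$ is contained in $1 \ot L^\infty(G)$.

Let $V$ be a compact neighborhood of $e$. By (S3), the product of $1_V$ with the central support of $1_{gV}$ in $\cP$ is nonzero. It equals $1_A$ for some $A \subset V$ with $|A| > 0$. Choose partial isometries $w_j \in \cP$ with $w_j w_j^* \leq 1_{gV}$ and $\sum_j w_j^* w_j = 1_A$. Let $\eta \in L^2(G)$ be the normalized indicator function of $A$. Define the normal unital completely positive map
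$$\Phi : M \to M : \Phi(b) = \sum_j (1 \ot \eta^*) \, w_j^* \, (b \ot 1) \, w_j \, (1 \ot \eta) \; .$$
Because the $w_j$ commute with $\pi(M)$, we have
\begin{equation}\label{eq.exact}
\sum_j (1 \ot \eta^*) \, w_j^* \, \pi(b) \, w_j \, (1 \ot \eta) = |A|^{-1} \int_A \al_k^{-1}(b) \, dk \quad\text{for all $b \in M$.}
\end{equation}
The value of $\pi(b)$ at $gk$ is $\al_k^{-1}(\theta(b))$. Comparing $\pi(b)$ with $\theta(b) \ot 1$ on $gV$, we find that
\begin{equation}\label{eq.close}
\|\Phi(\theta(b)) - b\| \leq \sup_{k \in V} \|\al_k^{-1}(\theta(b)) - \theta(b)\| + \sup_{k \in V} \|\al_k^{-1}(b) - b\| \; .
\end{equation}

Take $f \in C_c(G)^+$ with $\int f = 1$ and define
$$\Psi = \int_G f(l) \, \al_l^{-1} \circ \Phi \circ \al_l \, dl \; , \quad f'(m) = \sup_{k \in V} f(k^{-1} g^{-1} m) \quad\text{and}\quad c = \int_G f'(m) \, dm \; .$$
Since $f(l) \leq f'(gkl)$ for all $k \in V$, we have $(\al_f(b) \ot 1) 1_{gV} \leq \pi(\al_{f'}(b))$ for every $b \in M^+$. By \eqref{eq.exact} and the invariance of $\vphi$, it follows that
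\begin{equation}\label{eq.dominated}
\vphi(\Psi(b)) = \vphi(\Phi(\al_f(b))) \leq \vphi(\al_{f'}(b)) = c \, \vphi(b) \quad\text{for all $b \in M^+$.}
\end{equation}
The operators $w_j(1 \ot \eta)$ together form a column $v$ with entries in $M_\vphi$. The function $l \mapsto f(l)^{1/2} (\al_l^{-1} \ot \id)(v)$ is then again a column with entries in $M_\vphi$. Expanding it in an orthonormal basis, we obtain $v_i \in M_\vphi$ such that $\Psi(b) = \sum_i v_i^* b v_i$. Since $\Psi$ is unital, $\sum_i v_i^* v_i = 1$. By \eqref{eq.dominated},
$$\sum_i \|\Lambda_\vphi(a) v_i\|^2 = \vphi(\Psi(a^* a)) \leq c \, \|\Lambda_\vphi(a)\|^2 \quad\text{for all $a \in \fn_\vphi$,}$$
so that $\sum_i v_i v_i^* \leq c$. The weakly convergent sum $T\xi = \sum_i v_i^* \xi v_i$ thus defines an operator on $L^2(M)$ with $\|T\| \leq c^{1/2}$ and $T \Lambda_\vphi(a) = \Lambda_\vphi(\Psi(a))$.

For fixed $f$, we have $c \to 1$ as $V$ shrinks to $\{e\}$. So we can choose a net $(f_n,V_n)$ such that $\supp f_n$ and $V_n$ shrink to $\{e\}$ and such that $c_n \to 1$. Let $a \in \fn_\vphi$ be such that $k \mapsto \al_k(a)$ is norm continuous. By \eqref{eq.close}, $\|\Psi_n(\theta(a)) - a\| \to 0$. The vectors $T_n \theta(\Lambda_\vphi(a)) = \Lambda_\vphi(\Psi_n(\theta(a)))$ are bounded, so they converge weakly to $\Lambda_\vphi(a)$. Such vectors $\Lambda_\vphi(a)$ are dense in $L^2(M)$, as one sees by convolution. Therefore, $\langle T_n \theta(\xi),\xi\rangle \to \|\xi\|^2$ for all $\xi \in L^2(M)$, and \eqref{eq.average} holds.
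\end{proof}

We now come to the key lemma. It relies on the familiar fact that $N$ is braided commutative. If $G$ were discrete, we could expand $x = \sum_g x_g$ and $y = \sum_h y_h$ in homogeneous components and write $yx = \sum_h \be_h(x) y_h = \sum_g x_g \be_g^{-1}(y)$. We prove a substitute for these two formulas and use the ergodicity of $\si$ to compare them.

\begin{lemma}\label{lem.commute}
Assume that $N^\si = \C 1$. If $g,h \in G$ belong to the supports of elements of $N$, then $gh = hg$.
\end{lemma}

\begin{proof}
For $x \in N$, define $\be(x) \in N \ovt L^\infty(G)$ by $\be(x)(k) = \be_k(x)$. This operator commutes with $\pi(M) \ot 1$ and with every $u_l \ot \lambda_l$. So it commutes with $\delta(Q)$. For a compact set $L \subset G$, denote by $\eta_L \in L^2(G)$ its indicator function.

Let $x_0,y \in N$, with $\supp y$ compact. Let $f \in C_c(G)$ be real valued and supported in a compact set $V$, and let $L$ be a compact neighborhood of $(\supp y) V$. We claim that
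\begin{equation}\label{eq.braid}
y \, \be_f(x_0) = (1 \ot \eta_L^*) \, \be(x_0) \, \delta(y) \, (1 \ot f) \; .
\end{equation}
For $\zeta \in L^2(V)$, the function $s \mapsto \langle \lambda_s \zeta,\eta_L\rangle$ equals $\int \zeta$ on a neighborhood of $\supp y$. By (S2), we get that $(1 \ot \eta_L^*) \delta(y) (1 \ot 1_V) = y \ot \eta_V^*$. Multiplying on the right by $\be(x_0)(1 \ot f)$ and commuting $\delta(y)$ with $\be(x_0)$, the claim follows.

Assume that $gh \neq hg$. Choose a compact symmetric neighborhood $V$ of $e$ so small that, with $L = V h V^4$,
\begin{equation}\label{eq.disjoint}
L \, g V L^{-1} \cap V g V^2 = \emptyset \; .
\end{equation}
Applying suitable multipliers $m_\om$, we find nonzero $x_0,y_0 \in N$ supported in $gV$ and $hV$, respectively. Choose a real $f \in C_c(G)$ supported in $V$ such that $x = \be_f(x_0)$ and $y = \be_f(y_0)$ are nonzero. Then $\supp x \subset VgV^2$ and $\supp y \subset VhV^2$. Let $L'$ be a compact neighborhood of $(\supp x)^{-1} V$. Define the following rows and columns with entries in $N$.
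$$X_1 = (1 \ot \eta_L^*) \be(x_0) \; , \quad Y_1 = \delta(y)(1 \ot f) \; , \quad X_2 = (1 \ot f^*) \delta(x) \; , \quad Y_2 = \be(y_0)(1 \ot \eta_{L'}) \; .$$
By \eqref{eq.braid}, $yx = X_1 Y_1$. Applying \eqref{eq.braid} to $x^* \be_f(y_0^*)$ and taking adjoints, we also get that $yx = X_2 Y_2$. Since $\si$ commutes with $\be$ and $\delta$, and thus preserves supports, we may replace $y_0$ by $\si_t(y_0)$. So,
\begin{equation}\label{eq.two-ways}
\si_t(y) \, x = X_1 \, (\si_t \ot \id)(Y_1) = X_2 \, (\si_t \ot \id)(Y_2) \quad\text{for all $t \in \R$.}
\end{equation}

Put $\cK = L^2(G) \oplus L^2(G)$ and consider the column $Y = \bigl(\begin{smallmatrix} Y_1 \\ Y_2 \end{smallmatrix}\bigr)$. The join of the range projections of $(\si_t \ot \id)(Y)$, $t \in \R$, is a $(\si \ot \id)$-invariant projection in $N \ovt B(\cK)$. Since $N^\si = \C 1$, it is of the form $1 \ot p$. By \eqref{eq.two-ways}, the row $(X_1 \;\, {-X_2})$ annihilates $1 \ot p$. This means that
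$$X_1(1 \ot \zeta_1) = X_2(1 \ot \zeta_2) \quad\text{for all $(\zeta_1,\zeta_2) \in p \cK$.}$$
The left hand side is an integral of the elements $\be_k(x_0)$, $k \in L$, and is thus supported in $L g V L^{-1}$. The right hand side is of the form $m_\om(x)$ and is thus supported in $VgV^2$. By \eqref{eq.disjoint}, both sides are zero. So the row $(0 \;\, X_2)$ annihilates $1 \ot p$ as well, and \eqref{eq.two-ways} gives $\si_t(y) x = 0$ for all $t \in \R$. The join of the right supports of the $\si_t(y)$ is a nonzero projection in $N^\si$, hence equal to $1$. We reach the contradiction that $x = 0$.
\end{proof}

When $G$ is abelian, we have the dual action $\widehat{\al}_\chi = \Ad(1 \ot \chi)$, with $\widehat{\al}_\chi(u_g) = \chi(g) u_g$ for $\chi \in \widehat{G}$. The formula $\gamma_{(\chi',s,t)} = \widehat{\al}_{\chi'} \circ \be_s \circ \si_t$ defines an action of $\widehat{G} \times G \times \R$ on $N$. We view its Arveson spectrum inside $G \times \widehat{G} \times \R$, where $(h,\chi,p)$ stands for the character $(\chi',s,t) \mapsto \chi'(h) \chi(s) e^{ipt}$. We refer to \cite[Section XI.1]{Tak03} for spectral theory. When $\vphi$ is a trace, the following lemma is \cite[Theorem D]{HM26}.

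\begin{lemma}\label{lem.resonance}
Assume that $G$ is abelian. Every point $(h,\chi,p)$ in the spectrum of $\gamma$ satisfies $p = 0$ and $\chi(h) = 1$. In particular, $\si$ acts trivially on $N$.
\end{lemma}

\begin{proof}
Choose a net $x_n \in N$ with $\|x_n\| = 1$ whose spectra lie in a fixed compact set and shrink to $(h,\chi,p)$. Then the supports of the $x_n$ lie in a fixed compact set $S$, and
$$\|\gamma_{(\chi',s,t)}(x_n) - \chi'(h) \chi(s) e^{ipt} x_n\| \to 0 \quad\text{uniformly on compact sets.}$$
Take $f \in C_c(G)$ with $\int f \chi = 1$ and put $y_n = \be_f(x_n)$, so that $\|y_n - x_n\| \to 0$. The $y_n$ are entire for $\si$. On a fixed compact spectral subspace, $\si_{\pm i/2}$ is given by convolution with an integrable function. Therefore, $\|\si_{\pm i/2}(y_n) - e^{\mp p/2} y_n\| \to 0$.

Let $\widetilde{\vphi}$ be the dual weight on $Q$, see \cite[Section X.1]{Tak03}. Its modular group is $\si$. Writing $u(F) = \int F(g) u_g \, dg$, its GNS map satisfies $\widetilde{\Lambda}(u(F) \pi(b)) = \Lambda_\vphi(b) \ot F$ for $F \in C_c(G)$ and $b \in \fn_\vphi$. Denote by $\widetilde{J}$ its modular conjugation. For entire $y \in Q$, the operator $R(y) = \widetilde{J} \si_{i/2}(y)^* \widetilde{J}$ satisfies $R(y) \widetilde{\Lambda}(a) = \widetilde{\Lambda}(ay)$. Since $R(y^*)^* = \widetilde{J} \si_{-i/2}(y)^* \widetilde{J}$, we get that
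\begin{equation}\label{eq.modular}
\|R(y_n^*)^* - e^p R(y_n)\| \to 0 \; .
\end{equation}

We now compute $R(y_n)$ in another way. Put $f_k(g) = f(g^{-1} k)$. Because $y_n$ commutes with $\pi(M)$,
$$u(F) \pi(b) \, y_n = \int_G F(g) \, \be_g(y_n) \, u_g \, \pi(b) \, dg = \int_G \be_k(x_n) \, u(f_k F) \pi(b) \, dk \; .$$
Applying $\widetilde{\Lambda}$ and using density, we find that $R(y_n) \zeta = \int \be_k(x_n) (1 \ot f_k) \zeta \, dk$ for every compactly supported vector $\zeta$. Note that $\int \chi(k) f_k(g) \, dk = \chi(g)$. Fix a nonempty, open and relatively compact set $K \subset G$. Writing $\chi$ for $1 \ot \chi$, we conclude that
$$\|(R(y_n) - x_n \chi) 1_K\| \leq \int_G \|\be_k(x_n) - \chi(k) x_n\| \, \sup_{g \in K} |f(g^{-1} k)| \, dk \to 0 \; .$$
Put $L = S \overline{K}$. The same argument, applied to $y_n^* = \be_{\overline{f}}(x_n^*)$, gives $\|(R(y_n^*) - x_n^* \overline{\chi}) 1_L\| \to 0$. Together with \eqref{eq.modular}, this implies that $\|1_L (\chi x_n - e^p x_n \chi) 1_K\| \to 0$. By (S3), the projection $1_L$ can be omitted. Since $\chi x_n = \widehat{\al}_\chi(x_n) \chi$, it follows that
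\begin{equation}\label{eq.resonance}
|\chi(h) - e^p| \, \|x_n 1_K\| \to 0 \; .
\end{equation}

It remains to bound $\|x_n 1_K\|$ from below. As $x_n$ commutes with the right translations introduced above, $\|x_n 1_{Kk}\| = \|x_n 1_K\|$ for all $k \in G$. By (S3) and the Cauchy--Schwarz inequality,
$$|K| \, |\langle x_n \zeta,\zeta'\rangle| = \Bigl| \int_G \langle x_n 1_{Kk} \zeta , 1_{Lk} \zeta' \rangle \, dk \Bigr| \leq \|x_n 1_K\| \, |K|^{1/2} \, |L|^{1/2} \, \|\zeta\| \, \|\zeta'\|$$
for all compactly supported vectors $\zeta,\zeta'$. So, $\|x_n 1_K\| \geq (|K|/|L|)^{1/2}$ and \eqref{eq.resonance} says that $\chi(h) = e^p$. The left hand side has modulus one and the right hand side is positive. Hence $p = 0$ and $\chi(h) = 1$. Finally, $\si_t = \gamma_{(1,e,t)}$ is trivial on $N$ because $(1,e,t)$ annihilates the spectrum of $\gamma$.
\end{proof}

We can now assemble these lemmas.

\begin{proof}[Proof of Theorem \ref{thm.main}]
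Put $M_1 = M \ovt B(L^2(G))$, with the action $\al \ot \Ad \rho$. This action is a cocycle perturbation of $\al \ot \id$. So there is an isomorphism $M_1 \rtimes G \cong (M \rtimes G) \ovt B(L^2(G))$ that is the identity on $M_1$ and that maps $M_1 \rtimes H$ onto $(M \rtimes H) \ovt B(L^2(G))$ for every closed subgroup $H$. In particular, it identifies $M_1' \cap M_1 \rtimes H$ with $M' \cap M \rtimes H$. By Lemma \ref{lem.weight}, we may apply the previous lemmas to $M_1$ and $N = M_1' \cap M_1 \rtimes G$.

Let $x \in N^\si$ and $g \in \supp x$. By Lemma \ref{lem.fixed}, $\al_g^{-1} \ot \Ad \rho_g^*$ is approximately inner on average, with families $(v_{n,j})_j$. Take a rank one projection $q \in B(L^2(G))$. The families $(1 \ot q \rho_g) v_{n,j} (1 \ot q)$ in $M \ot q$ satisfy \eqref{eq.average} for $\al_g^{-1}$. By Lemma \ref{lem.average}, $g \in G_0$. Using (S4), we have shown that
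\begin{equation}\label{eq.fixed}
N^\si \subset M_1 \rtimes G_0 \; .
\end{equation}
If $G$ is abelian, then $N = N^\si$ by Lemma \ref{lem.resonance}, and point 2 follows.

For point 1, it is clear that strict outerness passes to closed subgroups. Conversely, assume that the restriction of $\al$ to $G_0$ is strictly outer. By \eqref{eq.fixed}, $N^\si = \C 1$. By Lemma \ref{lem.commute}, the supports of the elements of $N$ generate a closed abelian subgroup $H < G$. By (S4), $N = M_1' \cap M_1 \rtimes H$. The restriction of $\si$ to $M_1 \rtimes H$ is the flow associated with $H \actson (M_1,\vphi)$. So Lemma \ref{lem.resonance}, applied to $H$, gives $N = N^\si = \C 1$.
\end{proof}

\section{Flows and proof of Corollary \ref{cor.flows}}

With Lemma \ref{lem.resonance} at hand, the argument is that of \cite[Corollary E]{HM26}.

\begin{proof}[Proof of Corollary \ref{cor.flows}]
The two conditions are clearly necessary. Assume that they hold. They are preserved when passing to $M \ovt B(L^2(\R))$, so we may assume that $\al$ preserves a weight. The fixed point algebra of $\widehat{\al}$ on $N$ is $M' \cap M = \C 1$. The action $\widehat{\al} \times \be$ of $\R^2$ on $N$ is thus ergodic, so that its Arveson spectrum $\Sigma$ equals its Connes spectrum and is a closed subgroup of $\R^2$. By Lemma \ref{lem.resonance}, $hr \in 2\pi\Z$ for all $(h,r) \in \Sigma$. If $\Sigma$ is not discrete, it contains a line. This line must be a coordinate axis and must equal $\Sigma$. There are thus three cases.

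If $\Sigma = \{0\} \times \R$, then $\widehat{\al}$ is trivial on $N$, so that $N = \C 1$. If $\Sigma = \R \times \{0\}$, then $\be$ is trivial on $N$, so that $N$ is the center of $M \rtimes \R$ and again $N = \C 1$. If $\Sigma$ is discrete, then $N$ is the weak$^*$ closed span of eigenvectors. Each of these is of the form $\pi(a) u_h$ with $a \neq 0$. As it commutes with $\pi(M)$, the automorphism $\al_h$ is inner. Hence $h = 0$ and $N = \C 1$.
\end{proof}

\section{Fullness of crossed products and proof of Theorem \ref{thm.fullness}}

Recall that a bounded sequence $a_n$ in a factor $Q$ with separable predual is \emph{centralizing} if $\|a_n \om - \om a_n\| \to 0$ for all $\om \in Q_*$. It then commutes asymptotically, in the $*$-strong topology, with every element of $Q$. It is \emph{trivial} if $a_n - t_n 1 \to 0$ $*$-strongly for some $t_n \in \C$. The factor $Q$ is full if and only if all its centralizing sequences are trivial.

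In the first construction, we produce automorphisms $t_p$ that stay far from the inner ones, although $t_p$ agrees with another element of the group on each piece of an almost central partition of unity.

\begin{proof}[Proof of Theorem \ref{thm.fullness}, point 1]
For every prime $p$, put $X_p = (\Z/p\Z)^3$. Equip $X = \prod_p X_p$ with its Haar measure and write $A = L^\infty(X)$. The subgroup $\Lambda = \bigoplus_p X_p$ acts ergodically on $X$ by translation. The group $S = \Z^3 \rtimes \SL(3,\Z)$ acts affinely on each $X_p$, and thus on $X$. This action is ergodic, because $\Z^3$ is dense in $X$. Since $S$ has property (T), see \cite[Section 1.4]{BHV08}, every asymptotically $S$-invariant bounded sequence in $A$ is trivial.

Let $I$ be the disjoint union of the sets $X_p$. Let $D = \bigoplus_I \Z/2\Z$, with generators $(d_i)_{i \in I}$, and put $\Sigma = D \rtimes S$. Let $\Gamma$ be the free product of copies $\F_2^{(s)}$ of $\F_2$, indexed by $s \in \Sigma$. Letting $\Gamma$ act trivially on $A$, define the tracial von Neumann algebra
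$$M = A \rtimes (\Lambda \ast \Gamma) = (A \rtimes \Lambda) \ast_A (A \ovt L(\Gamma)) \; ,$$
with canonical unitaries $(v_\mu)_{\mu \in \Lambda \ast \Gamma}$ and conditional expectation $E_A : M \to A$.

The group $\Sigma$ acts on $A$ through $S$, on $\Lambda$ through $\SL(3,\Z)$, and on $\Gamma$ by left translation of the indices. This defines a trace preserving action $\Sigma \actson^\al M$. For $i \in X_p$, let $q_i \in A$ be the indicator function of $\{x \in X \mid x_p = i\}$. Define $t_p \in \Aut M$ as the amalgamated free product of the identity on $A \rtimes \Lambda$ and the automorphism
$$b \mapsto \sum_{i \in X_p} q_i \, \al_{d_i}(b) \quad\text{of}\quad A \ovt L(\Gamma) \; .$$
The $t_p$ are commuting involutions. They also commute with $\al_s$ for $s \in \Sigma$, because $\al_s(q_i) = q_{s \cdot i}$ and $s d_i s^{-1} = d_{s \cdot i}$. We thus get an action $\al$ of $G = \Sigma \times \bigoplus_p \Z/2\Z$ on $M$. We also denote by $t_p$ the generators of the second factor of $G$.

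\textbf{Step A. A spectral gap inequality.} For $\gamma \in \F_2$, write $v_\gamma = v_{\gamma^{(e)}}$. Let $g = (\prod_{p \in F} t_p) s \in G$, where $F$ is a finite set of primes and $s \in \Sigma$. Define $c_g : X \to \Sigma$ by $c_g(x) = (\prod_{p \in F} d_{x_p}) s$. Then,
$$\al_g(v_\gamma) = \sum_{r \in \Sigma} 1_{\{c_g = r\}} \, v_{\gamma^{(r)}} \; .$$
Put $Z_g = \{c_g = e\}$. If $g \neq e$, then $Z_g$ has measure at most $1/8$. Indeed, $Z_g$ is empty when $F = \emptyset$, and otherwise the equation $c_g(x) = e$ determines $x_p$ for all $p \in F$.

Consider the representation $\xi \mapsto \al_g(v_\gamma) \xi v_\gamma^*$ of $\F_2$ on $L^2(M) = L^2(X) \ot \ell^2(\Lambda \ast \Gamma)$. Over the set $\{c_g = r\}$, it is a multiple of the permutation representation $\mu \mapsto \gamma^{(r)} \mu (\gamma^{(e)})^{-1}$. If $r \neq e$, all stabilizers are trivial. If $r = e$, the stabilizer of every $\mu \neq e$ is trivial or cyclic. So, on the orthogonal complement of $L^2(Z_g) \subset L^2(A)$, our representation is weakly contained in the regular representation of $\F_2$. Denoting by $a,b$ the free generators of $\F_2$, we find $\kappa > 0$ such that
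\begin{equation}\label{eq.gap}
\kappa \, \|y - 1_{Z_g} E_A(y)\|_2 \leq \sum_{\gamma \in \{a,b\}} \|\al_g(v_\gamma) y - y v_\gamma\|_2 \quad\text{for all $g \in G$ and $y \in M$.}
\end{equation}

\textbf{Step B. The properties of the action.} Take $g = e$ in \eqref{eq.gap}. It follows that the center of $M$ lies in $A^\Lambda = \C 1$, so that $M$ is a II$_1$ factor. It also follows that every centralizing sequence $a_n \in M$ satisfies $\|a_n - E_A(a_n)\|_2 \to 0$. If $a_n$ is asymptotically $G$-invariant, then $E_A(a_n)$ is asymptotically $S$-invariant, so that $a_n$ is trivial.

Next, let $g \neq e$ and let $u \in M$ be unitary. Then $\|u - 1_{Z_g} E_A(u)\|_2 \geq \|(1 - 1_{Z_g}) u\|_2 > 1/2$. By \eqref{eq.gap}, $\Ad u^* \circ \al_g$ does not belong to the open neighborhood of the identity given by
$$\cV = \Bigl\{\theta \in \Aut M \Bigm| \sum_{\gamma \in \{a,b\}} \|\theta(v_\gamma) - v_\gamma\|_2 < \kappa/2 \Bigr\} \; .$$
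So, $\al_g \notin (\Inn M) \cV = \overline{\Inn M} \, \cV$. This proves that $G \to \Aut M / \overline{\Inn M}$ is faithful and has discrete image. In particular, $M \rtimes G$ is a II$_1$ factor.

\textbf{Step C. A nontrivial centralizing sequence.} Define the unitaries
$$w_p = u_{t_p} \sum_{i \in X_p} q_i \, u_{d_i} \in M \rtimes G \; .$$
Both factors in this product implement the involution $t_p$ on $A \ovt L(\Gamma)$, so that $w_p$ commutes with $A \ovt L(\Gamma)$. Conjugation by $u_s$, $s \in \Sigma$, permutes the terms of the sum, and conjugation by $u_{t_{p'}}$ fixes them. As $t_p$ is central in $G$, it follows that $w_p$ commutes with all $u_g$, $g \in G$. Finally, $w_p$ commutes with $v_\lambda$ whenever $\lambda \in \Lambda$ has $\lambda_p = 0$. For a given $\lambda$, this holds for all large $p$. So $(w_p)_p$ is a centralizing sequence of unitaries of trace zero, and $M \rtimes G$ is not full.
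\end{proof}

For the second construction, we use the following case of \cite[Corollary B]{MV23}. Let $H$ be a second countable locally compact group, and let $H \actson P = L(\F_\infty)$ be the free Bogoljubov action of a faithful mixing orthogonal representation on a separable infinite dimensional Hilbert space. Then the action is strictly outer and $P \rtimes H$ is full. Moreover, let $\cK$ be a separable Hilbert space and let $a_n \in B(\cK) \ovt (P \rtimes H)$ be a bounded sequence that asymptotically commutes with $1 \ot P$. Then there is a bounded sequence $f_n \in B(\cK)$ with $a_n - f_n \ot 1 \to 0$. Here and below, all convergence is $*$-strong.

The construction hinges on the nonvanishing of a quadratic form along the direction of the flow. A related quadratic obstruction appears in \cite{Mar25}.

\begin{proof}[Proof of Theorem \ref{thm.fullness}, point 2]
Let $\R^2 \actson^\be P$ be the free Bogoljubov action of the regular representation. Then $M = P \rtimes_\be \Z^2$ is a full II$_1$ factor. Denote its canonical unitaries by $v_\lambda$ and define $\R^2 \actson^\al M$ by
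$$\al_y(a) = \be_y(a) \;\;\text{for $a \in P$,} \qquad \al_y(v_\lambda) = e^{2\pi i \langle y,\lambda\rangle} v_\lambda \; .$$
For $\lambda \in \Z^2$, we have $\al_\lambda = \Ad v_\lambda$. Conversely, if $\al_y = \Ad u$, any nonzero Fourier coefficient of $u$ shows that $\be_{y - \lambda}$ is inner for some $\lambda \in \Z^2$, so that $y \in \Z^2$. Thus $\al$ induces a topological embedding of $\R^2/\Z^2$ into $\Out M$. Put $y_0 = (1,\sqrt{2})$. The flow $(\al_{t y_0})_{t \in \R}$ is outer and its image in $\Out M$ is not closed. We prove that its crossed product $Q$ is a full factor.

Denote by $b_y$ the canonical unitaries in $B = P \rtimes_\be \R^2$, and by $\widehat{\be}_z(b_y) = e^{2\pi i \langle z,y\rangle} b_y$ the dual action. On $\cK = L^2(\R^2/\Z^2)$, let $e_\lambda$ be the multiplication by $e^{2\pi i \langle \lambda,\cdot\rangle}$ and put $(T_y \zeta)(z) = \zeta(z+y)$. Since $(e_\lambda)$ is the regular representation of $\Z^2$, we may identify $M$ with the subalgebra of $B(\cK) \ovt B$ generated by $1 \ot P$ and the unitaries $e_\lambda \ot b_\lambda$. The unitary $T_y \ot b_y$ implements $\al_y$ on $M$. The automorphism $\gamma_z = \Ad T_z^* \ot \widehat{\be}_z$ is the identity on $M$ and multiplies $T_y \ot b_y$ by $e^{2\pi i \langle z,y\rangle}$. So $(\gamma_{s y_0})_{s \in \R}$ provides a dual action on the von Neumann algebra generated by $M$ and $(T_{t y_0} \ot b_{t y_0})_{t \in \R}$. By Landstad's theorem \cite{Lan79}, this algebra is the crossed product $Q$. Note that $\gamma_z$ is the identity on $Q$ whenever $z \perp y_0$.

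Let $a_n \in Q$ be a bounded sequence that asymptotically commutes with every element of $Q$. Take a bounded sequence $f_n \in B(\cK)$ with $a_n - f_n \ot 1 \to 0$. Conjugating with $e_\lambda \ot b_\lambda$ and with $T_{t y_0} \ot b_{t y_0}$, we see that $f_n$ asymptotically commutes with all $e_\lambda$ and $T_{t y_0}$. Applying $\gamma_z$, we see that $f_n$ asymptotically commutes with $T_z$ for all $z \perp y_0$. Because $\langle y_0,y_0\rangle \neq 0$, these two directions span $\R^2$, so that $f_n$ asymptotically commutes with every $T_y$. By dominated convergence, it asymptotically commutes with the rank one projection $p_0 = \int_{\R^2/\Z^2} T_y \, dy$. Hence it asymptotically commutes with the matrix units $e_\lambda p_0 e_\mu^*$. This forces $f_n - \langle f_n 1,1\rangle 1 \to 0$. So $a_n$ is trivial, and $Q$ is a full factor.
\end{proof}

\section{Comments and a counterexample}

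In view of Theorem \ref{thm.main}, one might expect that $M' \cap M \rtimes G$ is always contained in $M \rtimes G_0$. This fails already for a solvable group acting on the hyperfinite II$_\infty$ factor.

\begin{example}\label{ex.not-contained}
Let $M = L^\infty(\R) \rtimes \Q$, where the discrete group $\Q$ acts by translation, with canonical unitaries $v_q$. The group $E = \R \times \widehat{\Q}$ acts on $M$ by trace preserving automorphisms: $\R$ translates $L^\infty(\R)$ and fixes the $v_q$, while $\widehat{\Q}$ acts by the dual action. Define $\theta \in \Aut M$ by $\theta(F) = F(\,\cdot\,/2)$ and $\theta(v_q) = v_{2q}$. Then $\theta$ normalizes the action of $E$, and we get an action of $G = E \rtimes \Z$. Since $\theta$ scales the trace by $2$, we have $G_0 \subset E$.

By Takesaki duality, $M \rtimes E \cong (L^\infty(\R) \rtimes \R) \ovt B(\ell^2(\Q))$ is a type I factor. So there is a unitary $w \in M \rtimes E$ such that $w^* u_\theta$ commutes with $M \rtimes E$. This element belongs to $M' \cap M \rtimes G$, but not to $M \rtimes G_0$.
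\end{example}

In this example, Lemma \ref{lem.fixed} shows that the modular flow acts nontrivially on the relative commutant. So the commutativity assumption in Lemma \ref{lem.resonance} cannot be removed.

\begin{remark}
In the proof of Theorem \ref{thm.fullness}, point 1, the almost central unitaries $w_p$ are orthogonal to $L^2(M)$. Hence the trivial bimodule is weakly contained in the direct sum of the bimodules defined by $\al_g$, $g \neq e$, although these automorphisms avoid a neighborhood of the identity in $\Aut M / \overline{\Inn M}$. This gives a negative answer to the problem on bimodules stated after \cite[Question 11]{MV23}. It also shows that the uniform spectral gap property P2 of \cite{Mor24} does not hold for all II$_1$ factors.
\end{remark}

The same construction uses a sequence of central elements of $G$ tending to infinity, together with many finite subgroups. We do not know whether it has a connected counterpart.

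\begin{question}
Does \cite[Question 11]{MV23} have a positive answer when $G$ is connected?
\end{question}

\end{document}
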